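# The posterior of a spatial neutral to the right process, by coin tossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of James's description of the posterior of a spatial neutral to the right process. Toss a coin at every atom of the random hazard, with the size of the atom as the probability of heads. An observation is the location of the first head. The Poisson heads and tails are independent, so the posterior follows from the lack of memory of the exponential distribution. The same argument covers prior fixed atoms and gives the marginal law of the sample.

## 1. Previous results and what is new

Neutral to the right priors on the line are due to Doksum [3]. Their posteriors were described by Doksum, Ferguson [4], Ferguson and Phadia [5], Hjort [7] and Kim [10]. James [9] extended these priors to times carrying marks in a Polish space. His main theorem [9, Proposition 4.1] identifies the posterior of the whole underlying Poisson process.

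James's proof is the simplest one I know for that theorem. It rests on a disintegration formula [8, Proposition 2.3] that combines two results:

- an exponential change of measure, proved through Laplace functionals;
- an $n$-fold Palm formula indexed by partitions of $\{1,\dots,n\}$.

He adjoins latent jump sizes to the sample, applies this formula, and integrates the sizes out. One can substitute the multivariate Mecke equation [11, Chapter 4] for the Palm formula, but the argument still needs both ingredients.

**What is new here is the proof, which needs neither ingredient.** It uses no Palm or Mecke formula, Laplace functional, change of measure for point processes, partition calculus or discrete approximation. Its inputs are the elementary constructions of Poisson processes and Bayes' rule for one coin. The posterior intensity comes from the identity

$$
(1-u)+u\,1\{s>t\}=(1-u)^{1\{s\le t\}}. \tag{1}
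$$

The left side counts all the tails, together with the heads after time $t$.

Section 3 contains the whole proof. It gives all four parts of James's theorem and his extension to prior fixed atoms [9, §4.1]. It also allows the jump distribution to depend on the mark. His formula for the marginal law follows by telescoping in Section 4.

Several ideas are borrowed. Updating one observation at a time is classical in this subject [3–5]. Coins attached to atoms form the Bernoulli process of Thibaux and Jordan [12]. Broderick, Wilson and Jordan [2] use thinning to find the posterior when *all* heads are observed, whereas here only the first is observed. Stopping at the first marked jump is a known way to study the passage of a subordinator over an exponential level. See Basrak [1, §3.2] for this marking, and Gnedin and Pitman [6, §5] for the use of such passages in regenerative compositions. I have not seen these ideas combined to prove James's theorem. No result of those papers is used below.

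## 2. The model and the theorem

Let $\mathcal X$ be a Polish space and let $0<\zeta\le\infty$. A *location* is a point $z=(s,x)$ of $\mathcal S=(0,\zeta)\times\mathcal X$, and $s$ always denotes the time of $z$. An *atom* is a pair $(u,z)$ with *size* $u\in[0,1]$. We use the convention $0^0=1$.

Fix a $\sigma$-finite measure $\Lambda_0$ on $\mathcal S$ that gives no mass to any slice $\{t\}\times\mathcal X$. A prior is specified by a finite set $A$ of locations with distinct times and a kernel $\rho(du\mid z)$. Put

$$
\nu(du,dz)=\rho(du\mid z)\Lambda_0(dz),\qquad a(t)=\int u\,1\{s\le t\}\,d\nu .
$$

Call $(A,\rho)$ *admissible* if:

- for $z\in A$, the measure $\rho(\cdot\mid z)$ is finite and nonzero;
- for $z\notin A$, it is carried by $(0,1]$ and $\int u\,\rho(du\mid z)<\infty$;
- $a(t)<\infty$ for $t<\zeta$, and $a(t)\to\infty$ as $t\uparrow\zeta$.

The function $a$ is then continuous, with $a(0)=0$. Let $\mathsf P(A,\rho)$ be the law of

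$$
N=\Pi+\sum_{z\in A}\delta_{(U_z,z)},
$$

where $\Pi$ is Poisson with intensity $\nu$, each $U_z$ has law proportional to $\rho(\cdot\mid z)$, and all these are independent. Since $\Lambda_0(A)=0$, the values of $\rho$ on $A$ do not affect $\nu$. So one kernel describes both the Poisson part and arbitrary laws for the fixed atoms.

Almost surely the atoms of $N$ have distinct times. Indeed, each set $\{u>\varepsilon,\ s\le t\}$ has finite $\nu$-measure, so on it $\Pi$ consists of finitely many independent points with a continuous time distribution.

Define

$$
\Lambda(dz)=\int u\,N(du,dz),\qquad Z(dz)=\int-\log(1-u)\,N(du,dz).
$$

Write $Z(t-)=Z((0,t)\times\mathcal X)$, and set

$$
S(t-)=e^{-Z(t-)}=\prod_{(u,z)\in N:\ s<t}(1-u),\qquad F(dz)=S(s-)\Lambda(dz). \tag{2}
$$

The random measure $F$ is the spatial neutral to the right process.

**Relation to James's setting.** In [9], $\rho(du\mid z)=\rho(du\mid s)$ has first moment one, and $\Lambda_0$ is the hazard measure of the prior mean $F_0$. Thus $a=-\log S_0$, where $S_0$ is the survival function of $F_0$ and $\zeta$ is its right endpoint. Our condition on time slices says that the Poisson part has no fixed discontinuities, as assumed there. Distinct times are implicit in definition (2): two atoms of sizes $u,v>0$ at time $s$ would receive mass $S(s-)(u+v)$, while $S$ would drop by only $S(s-)(u+v-uv)$.

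**Theorem 1.** *Let $(A,\rho)$ be admissible and $N\sim\mathsf P(A,\rho)$. Then $F$ is almost surely a probability measure. Given $N$, let $\xi_i=(T_i,X_i)$, $1\le i\le n$, be independent with law $F$. Put*

$$
D(z)=\#\{i:\xi_i=z\},\qquad Y(s)=\#\{i:T_i>s\}.
$$

*The conditional law of $N$ given $\xi_1,\dots,\xi_n$ is*

$$
\mathsf P\Big(A\cup\{\xi_1,\dots,\xi_n\},\ \ u^{D(z)}(1-u)^{Y(s)}\rho(du\mid z)\Big), \tag{3}
$$

*and this pair is almost surely admissible.*

To put this in James's form, list the distinct observations as $z_j=(t_j,x_j)$ with $t_1>\dots>t_k$. Let $m_j$ be their multiplicities, and put $r_j=m_1+\dots+m_j$ and $r_0=0$. Let $\tau(\cdot\mid z)$ be the image of $\rho(\cdot\mid z)$ under $u\mapsto-\log(1-u)$.

**Corollary 2** ([9, Proposition 4.1]). *Let $A=\varnothing$. Given the sample, take a Poisson process $N_n$ with intensity $(1-u)^{Y(s)}\nu$ and variables $J_1,\dots,J_k$, all independent, with*

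$$
\mathbb P(J_j\in du)\propto u^{m_j}(1-u)^{r_{j-1}}\rho(du\mid z_j).
$$

*Define $\Lambda_n,Z_n$ from $N_n$ as $\Lambda,Z$ were defined from $N$. The posterior laws of $N,\Lambda,Z,F$ are, respectively, those of*

(i) $\displaystyle N_n+\sum_j\delta_{(J_j,z_j)}$;

(ii) $\displaystyle \Lambda_n+\sum_jJ_j\delta_{z_j}$;

(iii) $\displaystyle Z_n+\sum_jV_j\delta_{z_j}$, *where $V_j=-\log(1-J_j)$ has law proportional to* $(1-e^{-v})^{m_j}(e^{-v})^{r_{j-1}}\tau(dv\mid z_j)$;

(iv) $\displaystyle e^{-Z_n(s-)}\prod_{j:\,t_j<s}(1-J_j)\,\Lambda_n(dz)+\sum_je^{-Z_n(t_j-)}J_j\prod_{l>j}(1-J_l)\,\delta_{z_j}(dz)$.

*The prediction rule is the conditional mean of* (iv).

*Proof.* We have $D(z_j)=m_j$, $Y(t_j)=r_{j-1}$, and $D=0$ outside a $\Lambda_0$-null set. So (3) is statement (i). Substituting (i) in the definitions of $\Lambda$, $Z$ and $F$ gives (ii)–(iv). The last assertion is the tower property. ∎

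For $A\ne\varnothing$, formula (3) gives the extension in [9, §4.1].

## 3. The proof

We use the following textbook facts about Poisson processes with $\sigma$-finite intensities [11, Chapters 3, 5 and 7].

- **Splitting and merging.** Colour each point $w$ of a Poisson process of intensity $\mu$ independently, with probability $p(w)$. The coloured and uncoloured points form independent Poisson processes of intensities $p\mu$ and $(1-p)\mu$. A sum of independent Poisson processes is Poisson, and the intensities add.
- **Construction.** The partial sums of independent standard exponential variables form a unit-rate Poisson process. Mapping the points of a Poisson process gives a Poisson process with the image intensity. Marking them independently by a probability kernel $Q$ gives a Poisson process with intensity $\mu\otimes Q$.

The lemma below is the lack of memory of the exponential distribution, read on the clock $a$.

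**Lemma 3.** *A Poisson process $K$ with intensity $u\nu$ almost surely has an earliest atom $(J,\eta)$. Let $R$ be its time.*

(a) *The event $R>t$ has probability $e^{-a(t)}$. Given this event, $K$ is Poisson with intensity $1\{s>t\}u\nu$.*

(b) *The atom $(J,\eta)$ has law $e^{-a(s)}u\,\rho(du\mid z)\Lambda_0(dz)$. Given this atom, the rest of $K$ is Poisson with intensity $1\{s>R\}u\nu$.*

*Proof.* Since $\mathcal X$ is Polish, we can write $u\nu=da(s)\,Q_s(du,dx)$ with a probability kernel $Q$. Put $b(v)=\min\{t:a(t)=v\}$. Then $b(v)\le t$ if and only if $v\le a(t)$. So $b$ maps Lebesgue measure on $(a(t),\infty)$ to $1\{s>t\}\,da(s)$.

We may therefore construct $K$ from unit-rate arrivals $\Gamma_1<\Gamma_2<\cdots$, by taking the times $b(\Gamma_j)$ and marking them by $Q$. The first time $R$ satisfies $a(R)=\Gamma_1$, so it has law $e^{-a(s)}da(s)$. Given the first atom, $\Gamma_2,\Gamma_3,\dots$ form a unit-rate process on $(a(R),\infty)$, and their marks are still drawn independently from $Q$. This proves (b).

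For (a), the event $R>t$ says that $K$ is empty on $\{s\le t\}$. It is independent of the restriction of $K$ to $\{s>t\}$. ∎

### Proof of Theorem 1

We first treat one observation $\xi=(T,X)$.

**Step 1: the observation is the first head.** Given $N$, toss independent coins, one at each atom $(u,z)$, with probability $u$ of heads. Let $M$ and $K$ be the atoms of $\Pi$ showing tails and heads, respectively. Let $B_z$ be the coin at $z\in A$. By splitting, the objects

$$
M\sim\text{Poisson}((1-u)\nu),\qquad K\sim\text{Poisson}(u\nu),\qquad (U_z,B_z)\quad(z\in A) \tag{4}
$$

are mutually independent.

Since $K$ has an earliest atom and $A$ is finite, there is almost surely a first head. Given $N$, the atom $(u,z)$ is the first head when its coin shows heads and all earlier coins show tails. This has probability $uS(s-)=F(\{z\})$. Hence $F$ has total mass one, and we may take $\xi$ to be the location of the first head.

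**Step 2: condition on its location.** The times of $A$ cut $(0,\zeta)$ into finitely many open intervals. Up to a null set, exactly one of the following finitely many events occurs.

- *Old location:* $\xi=y$, for a given $y\in A$ with time $t$. This says that the fixed coins before $t$ show tails, the coin at $y$ shows heads, and $R>t$.
- *New location:* $T\in I$, for a given one of the intervals $I$. This says that the fixed coins before $I$ show tails and $R\in I$. On this event, $\xi=\eta$.

Discard those of probability zero. Each remaining event imposes separate conditions on the independent objects in (4), so conditioning on it leaves them independent. In the old case, $\xi$ is now known. In the new case, we condition further on $\eta$, which is a function of $K$ alone.

Consequently, given $\xi=y$ with time $t$, the following pieces of $N$ are independent and have the stated laws.

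| Piece | Conditional law | Reason |
|---|---|---|
| $M$ | Poisson, intensity $(1-u)\nu$ | no condition imposed |
| $K'$, the part of $K$ after $t$ | Poisson, intensity $1\{s>t\}u\nu$ | Lemma 3(a) if old, 3(b) if new |
| the size at $y$ | $\propto u\,\rho(du\mid y)$ | Bayes' rule for a head if old, Lemma 3(b) if new |
| each $U_z$ with $s<t$ | $\propto(1-u)\rho(du\mid z)$ | Bayes' rule for a tail |
| each $U_z$ with $s>t$ | $\propto\rho(du\mid z)$ | no condition imposed |

These pieces make up all of $N$, because there is no head before $t$.

**Step 3: forget the coins.** By merging and (1), $M+K'$ is Poisson with intensity $(1-u)^{1\{s<t\}}\nu$. Here we used that the slice $s=t$ is $\nu$-null. The table therefore says that observing $y$ performs the update

$$
\mathsf P(A,\rho)\ \longmapsto\ \mathsf P(A\cup\{y\},\ \ell_y\rho),\qquad
\ell_y(u,z)=u^{1\{z=y\}}(1-u)^{1\{s<t\}}. \tag{5}
$$

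The new pair is almost surely admissible. Its fixed times are distinct. The size laws in the table are conditional distributions, so their normalizing constants are almost surely positive and finite. Finally, $\ell_y\le1$, and the function $a$ decreases by at most the finite constant $a(t)$.

**Step 4: repeat.** Given $N$ and the earlier observations, $\xi_i$ still has law $F$. So (5) applies at each stage, with the current posterior as the prior. After $n$ stages the fixed set is $A\cup\{\xi_1,\dots,\xi_n\}$, and the kernel has been multiplied by

$$
\prod_{i=1}^n\ell_{\xi_i}(u,z)=u^{D(z)}(1-u)^{Y(s)}.
$$

This is (3). ∎

## 4. The prediction rule and the marginal law

This section is not needed for Theorem 1. It shows that the same argument also gives James's analogue of the Blackwell–MacQueen distribution.

Let $p_z=\mathbb E U_z$ for $z\in A$, and $p_z=\int u\,\rho(du\mid z)$ otherwise. Write $\lambda_A=\Lambda_0+\sum_{z\in A}\delta_z$. Multiplying the probabilities of the conditions in Step 2 gives, for $y$ with time $t$,

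$$
\mathbb P(\xi\in dy)=e^{-a(t)}\,p_y\prod_{z\in A:\ s<t}(1-p_z)\ \lambda_A(dy). \tag{6}
$$

Applied to the pair in (3), this is the explicit prediction rule.

Put $c(A,\rho)=\prod_{z\in A}\rho([0,1]\mid z)$. The density in (6) equals

$$
\exp\Big\{-\int(1-\ell_y)\,d\nu\Big\}\ \frac{c(A\cup\{y\},\ell_y\rho)}{c(A,\rho)} .
$$

For sample values $y_1,\dots,y_n$, let $A_i=A\cup\{y_1,\dots,y_i\}$ and $L_i=\ell_{y_1}\cdots\ell_{y_i}$, with $L_0=1$. At stage $i$ the integral in the exponent is $\int(L_{i-1}-L_i)\,d\nu$. Both the exponents and the ratios telescope, so the sample has law

$$
\exp\Big\{-\int\big[1-(1-u)^{Y(s)}\big]d\nu\Big\}\ \frac{c(A_n,L_n\rho)}{c(A,\rho)}\ \prod_{i=1}^n\lambda_{A_{i-1}}(dy_i). \tag{7}
$$

Now take $A=\varnothing$ and use the notation of Corollary 2. On each pattern of ties, the last product in (7) is $\prod_j\Lambda_0(dz_j)$. Also,

$$
1-(1-u)^{Y(s)}=\sum_{j=1}^k1\{s<t_j\}\big[1-(1-u)^{m_j}\big](1-u)^{r_{j-1}}.
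$$

Define

$$
\kappa_{m,r}(z)=\int u^m(1-u)^r\rho(du\mid z),\qquad
\psi_{m,r}(z)=\int\big[1-(1-u)^m\big](1-u)^r\rho(du\mid z).
$$

Then (7) becomes

$$
\prod_{j=1}^k\exp\Big\{-\int_{s<t_j}\psi_{m_j,r_{j-1}}(z)\,\Lambda_0(dz)\Big\}\ \kappa_{m_j,r_{j-1}}(z_j)\,\Lambda_0(dz_j),
$$

which is [9, Lemma 5.2].
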